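\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\tilde r}

\begin{document}
\title{Sharp growth thresholds for the classical Weyl law\\ under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
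\maketitle

\begin{abstract}
We determine how fast a potential has to grow in order that the classical Weyl law hold on every complete $n$-manifold with a given lower Ricci curvature bound. Nothing is assumed about the injectivity radius, the sectional curvature or the volume of balls. Let $r$ be the distance to a point. If $\Ric\ge0$, the law holds for $\Delta+r^\alpha$ whenever $\alpha>\max\{1,\sqrt{n-1}-1\}$, and for $n\ge5$ it can fail for every other $\alpha>0$. In particular, the harmonic oscillator obeys the Weyl law on all complete manifolds with $\Ric\geq 0$ exactly when $n\le9$. If $\Ric\ge-(n-1)$ and $n\ge3$, the critical growth is $e^{2\sqrt{n-2}\,r}$. These results follow from a necessary and sufficient condition in terms of volumes of small balls, together with a sharp bound on the rate at which a manifold can collapse at infinity.
\end{abstract}

\section{Introduction}

\subsection{Overview}
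Let $H=\Delta+V$ be a Schr\"odinger operator on a complete noncompact Riemannian manifold $(M^n,g)$, with $V\to\infty$ at infinity. Let $\N(\la)$ be the number of its eigenvalues below $\la$. The classical Weyl law asserts that
\be\label{weyl}
\N(\la)\sim\Phi(\la):=(2\pi)^{-n}\omega_n\int_M(\la-V)_+^{n/2}\,dx,\qquad\la\to\infty,
\ee
where $\omega_n$ is the volume of the Euclidean unit ball.

On $\R^n$ this was proved under very weak conditions on $V$ by Rozenblum \cite{Ro}. Dai and Yan \cite{DY} treated manifolds of bounded geometry and potentials satisfying a doubling condition. Braverman, Dai and Yan \cite{BDY} replaced both hypotheses by the vanishing of an invariant $c_\delta(\la)$. It compares the growth and oscillation of $V$ with the injectivity radius and with the curvature tensor and two of its derivatives. They asked for a clean characterization of \eqref{weyl}, and they put forward the principle that a suitable potential can compensate for irregular geometry. More recently Yan \cite{Ya} proved \eqref{weyl} on all Ricci shrinkers, by showing that the irregular region has small relative volume. The Sobolev inequality on shrinkers is essential in that proof.

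We study these questions when the only geometric hypothesis is a lower bound on the Ricci curvature. Such a bound controls none of the geometric quantities in $c_\delta(\la)$ and gives no uniform Sobolev inequality, since $M$ may collapse at infinity. Moreover, small volume no longer makes a region negligible. On the limit spaces of Pan and Wei \cite{PW}, the spectral asymptotics can be carried entirely by a singular set of measure zero \cite{DHPW}.

\subsubsection{The collapsing ratio}
The quantity that decides \eqref{weyl} is
\be\label{Theta}
\Theta(x,\rho):=\frac{\omega_n\rho^n}{|B_\rho(x)|},
\ee
where $|\cdot|$ is the Riemannian volume. A state of energy $\la$ has wavelength about $\la^{-1/2}$. A ball of that radius holds roughly one state however thin it is, while the phase space integral credits it with only $1/\Theta$ states. We show that \eqref{weyl} holds if and only if $\Theta$ has mean $1+o(1)$ over the classically allowed region, at every fixed multiple of the wavelength.

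\subsubsection{Sharp thresholds}
The main problem is to verify this condition. A faster growing potential shortens the wavelength at a given distance, so there is a competition between the growth of $V$ and the collapse of $M$. We find the fastest collapse that a Ricci bound permits, in the averaged sense that matters for eigenvalues. This turns the principle of \cite{BDY} into explicit thresholds, which do not depend on $M$.

\subsection{Notations and the main results}
Throughout, $M$ is connected, complete and noncompact, of dimension $n\ge2$, and $\Delta$ is nonnegative. Fix $x_0\in M$ and put
\[
r=d(x_0,\cdot),\qquad B_R=B_R(x_0),\qquad \Omega_\la=\{V<\la\},\qquad\sigma(\la)=|\Omega_\la|.
\]
We write $f\approx g$ if $f/g$ lies between two positive constants. Potentials are continuous, tend to infinity, and are normalized by $V\ge1$. We always assume that $V$ is locally Lipschitz outside a compact set and that
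\be\label{slow}
|\nabla V|=o(V^{3/2})\qquad\text{as }r\to\infty.
\ee
This says that $V$ is almost constant over one wavelength. Set
\[
\alpha_n:=\max\{1,\sqrt{n-1}-1\}.
\]

\begin{thm}\label{main}
Suppose that $V\approx W(r)$ on $\{r\ge1\}$ for a positive continuous function $W$. Then the Weyl law \eqref{weyl} holds in each of the following cases.
\begin{enumerate}[(a)]
\item $\Ric\ge0$, and $r^{-\alpha}W(r)$ is nondecreasing for some $\alpha>\alpha_n$.
\item $\Ric\ge-(n-1)$, $n\ge3$, and $e^{-\alpha r}W(r)$ is nondecreasing for some $\alpha>2\sqrt{n-2}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{sharp}
\begin{enumerate}[(a)]
\item For each $n\ge5$ there is a complete $n$-manifold with $\Ric\ge0$ on which \eqref{weyl} fails for $V=1+r^\alpha$, for every $0<\alpha\le\alpha_n$.
\item For each $n\ge3$ there is a complete $n$-manifold with $\Ric\ge-(n-1)$ on which \eqref{weyl} fails for $V=e^{\alpha r}$, for every $0<\alpha<2\sqrt{n-2}$.
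\end{enumerate}
\end{thm}

Since $\alpha_n<2$ precisely when $n\le9$, we obtain a critical dimension.

\begin{cor}
The harmonic oscillator $\Delta+r^2$ satisfies the Weyl law on every complete noncompact $n$-manifold with $\Ric\ge0$ if and only if $n\le9$.
\end{cor}

Both theorems use the following characterization. It is a noncompact counterpart of the criterion of Ambrosio, Honda and Tewodrose \cite{AHT} for compact RCD spaces; see also \cite{ZZ}.

\begin{thm}\label{criterion}
Let $\Ric$ be bounded below, and suppose that $\sigma(2\la)\le C\sigma(\la)$ for large $\la$. Then \eqref{weyl} holds if and only if
\be\label{crit}
\lim_{\la\to\infty}\frac1{\sigma(\la)}\int_{\Omega_\la}\Theta(x,L\la^{-1/2})\,dx=1\qquad\text{for every }L\ge1.
\ee
\end{thm}

Most of the paper is devoted to the next estimate, in which no potential appears.

\begin{thm}\label{collapse}
Assume one of the following:
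\begin{enumerate}[(a)]
\item $\Ric\ge0$, and $\varrho(R)=R^{-\beta}$ with $\beta>\alpha_n/2$;
\item $\Ric\ge-(n-1)$, $n\ge3$, and $\varrho(R)=e^{-\beta R}$ with $\beta>\sqrt{n-2}$.
\end{enumerate}
Then there is $c=c(n,\beta)>0$ with the following property. For every $\delta>0$ there is $C=C(M,x_0,\beta,\delta)$ such that
\be\label{collapse eq}
\int_{B_R\cap\{\Theta(\cdot,\rho)>1+\delta\}}\Theta(x,\rho)\,dx\le C\rho^c\,|B_R|\qquad\text{for }R\ge1,\ 0<\rho\le\varrho(R).
\ee
\end{thm}

\begin{rem}
Theorem \ref{main} does not contain the theorem of \cite{BDY}, which allows slowly growing potentials and needs no global Ricci bound. We do not claim that $\alpha_n$ is optimal for $n\le4$, and we do not treat the endpoint $\alpha=2\sqrt{n-2}$ in case (b).
\end{rem}

\subsection{Organization}
Section \ref{ideas} explains the method and proves the differential inequality on which it rests. Section \ref{geodesics} applies this inequality along minimizing geodesics. Theorems \ref{collapse}, \ref{criterion} and \ref{main} are proved in Section \ref{proofs}, and Theorem \ref{sharp} in Section \ref{examples}. Section \ref{rays} gives a further application, a sharp lower bound for the volume of unit balls along a ray. The appendix contains the proof of a covering lemma.

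\section{Main ideas and ingredients of the proof}\label{ideas}

\subsection{Where the exponents come from}
This subsection is only motivation. Suppose that orthogonal Jacobi fields along a ray have lengths $s^{p_1},\dots,s^{p_{n-1}}$. Then $\Ric\ge0$ gives $\sum(p_i-\frac12)^2\le\frac{n-1}4$, so no direction shrinks faster than $s^{-(\sqrt{n-1}-1)/2}$. For lengths $e^{p_is}$, the bound $\Ric\ge-(n-1)$ gives $\sum p_i^2\le n-1$. A region matters for \eqref{weyl} only if its volume does not decay, that is, if $\sum p_i\ge0$. Then $p_i\ge-\sqrt{n-2}$.

Jacobi fields do not control balls of positive radius, and they do not see the cut locus. We therefore measure thickness by the entropy of the heat kernel. The proof has three steps.
\begin{enumerate}[(1)]
\item A differential inequality for entropies takes the place of the Riccati inequality. It gives sharp bounds at interior points of minimizing geodesics, at one particular intermediate scale (\S\ref{interior}).
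\item A stopping time argument carries these bounds to all points, including those at which geodesics stop minimizing (\S\ref{ends} and \S\ref{annulus}).
\item The points that are not almost Euclidean at scale $\rho$ form a set of codimension almost one at all larger scales (Lemma \ref{cover}). This takes us from the intermediate scale down to $\rho$.
\end{enumerate}
The use of heat flow to compare balls along a geodesic goes back to Colding and Naber \cite{CN}. The entropy is the pointed Nash entropy \cite{Ni}; its dependence on the pole is also exploited, for a different purpose, in \cite{Ge}. Our differential inequality comes from the gradient estimate of Bakry and Ledoux \cite{BL}, whose dual form is Kuwada's space-time Wasserstein control \cite{Ku}.

\subsection{Standard estimates}
Let $\Ric\ge-K$ with $K\ge0$, and let $\ell>0$ satisfy $K\ell^2\le n$. Radii $\rho,\rho'$ are at most a fixed multiple of $\ell$, and times are at most a fixed multiple of $\ell^2$. The constants in this section do not depend on $M$ or $\ell$. Write $P_t=e^{-t\Delta}$, and let $p_t(x,y)$ be its kernel.

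\paragraph{Volume comparison.} By the Bishop--Gromov theorem, $|B_{k\rho}(x)|\le Ce^{Ck}|B_\rho(x)|$ for all $k\ge1$. For $\rho\le\rho'$,
\be\label{BG}
C^{-1}\Theta(x,\rho)\le\Theta(x,\rho')\le(\rho'/\rho)^n\Theta(x,\rho),\qquad \Theta(x,\rho)\le Ce^{Cd(x,y)/\rho}\Theta(y,\rho).
\ee
Also $\inf_x\Theta(x,\rho)\ge1-o(1)$ as $\rho\to0$.

\paragraph{Heat kernel bounds.} By \cite{LY} (see \cite{JLZ} for this form),
\be\label{gauss}
\frac{C^{-1}}{|B_{\sqrt t}(x)|}e^{-d(x,y)^2/3t}\le p_t(x,y)\le\frac C{|B_{\sqrt t}(x)|}e^{-d(x,y)^2/5t}.
\ee
In particular $\int p_t(x,y)e^{d(x,y)^2/10t}dy\le C$. The first derivatives of $p_t$ in space and time also have Gaussian bounds \cite{JLZ}, and $|\nabla\log p_t(x,\cdot)|$ grows at most linearly \cite{Ko}. These bounds justify the differentiations and integrations by parts below. For $a>1$ and $t_1<t_2$, the Li--Yau Harnack inequality reads
\be\label{harnack}
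p_{t_1}(x,y)\le p_{t_2}(x,y')\Big(\frac{t_2}{t_1}\Big)^{na/2}\exp\Big(\frac{a\,d(y,y')^2}{4(t_2-t_1)}+\frac{naK(t_2-t_1)}{a-1}\Big).
\ee
If $K=0$, one may take $a=1$ and omit the last term.

\paragraph{Gradient estimates.} We use the Bakry--Ledoux estimate \cite{BL,Wa} and the reverse Poincar\'e inequality \cite[Theorem 4.7.2]{BGL}:
\begin{align}
|\nabla P_tG|^2+\frac{2t}n(\p_tP_tG)^2&\le e^{2Kt}P_t|\nabla G|^2,\label{BL}\\
2te^{-2Kt}|\nabla P_tG|^2&\le P_t(G^2).\label{RP}
\end{align}
By a cutoff argument, both hold for locally Lipschitz $G$ such that $|G|+|\nabla G|$ grows polynomially.

\paragraph{Laplacian comparison.} Let $\tr=r$ on $\{r\ge\ell\}$ and $\tr=(r^2+\ell^2)/2\ell$ on $B_\ell$. Then $\tr\ge r$ and $|\nabla\tr|\le1$. For some $C_0=C_0(n)$, the distribution $\mm:=C_0\ell^{-1}+\Delta\tr$ is a nonnegative measure. Hence
\be\label{psi}
\psi(x,t):=\tr(x)+\frac{C_0t}\ell-P_t\tr(x)=\int_0^t\!\!\int p_s(x,y)\,d\mm(y)\,ds
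\ee
is nonnegative and nondecreasing in $t$. Moreover $\psi(x,t)\le C\sqrt t$. The same construction at an arbitrary base point $x'$ gives
\be\label{lap}
P_t\,d(x',\cdot)(x)\le d(x',x)+C_0t/\ell\qquad\text{if }d(x',x)\ge\ell.
\ee
If $K=0$, we also have $P_t\big(d(x',\cdot)^2\big)(x)\le d(x',x)^2+2nt$.

\subsection{Entropy and the volume of balls}
For a probability density $\nu$ let $S(\nu)=-\int\nu\log\nu$. Jensen's inequality gives
\be\label{jensen}
S(\nu)+\int\nu\log F\le\log\int F\qquad(F>0).
\ee
Put $D(x,t)=\frac n2\log(4\pi et)-S(p_t(x,\cdot))$. By \eqref{gauss},
\be\label{DTheta}
|D(x,t)-\log\Theta(x,\sqrt t)|\le C.
\ee
For a finitely supported probability measure $\mu=\sum w_i\delta_{x_i}$, write $\nu_i=p_t(x_i,\cdot)$ and $\nu=\sum w_i\nu_i$, and set
\[
D(\mu,t)=\sum w_iD(x_i,t),\qquad E(\mu,t)=S(\nu).
\]
We have $\p_tS(\nu)=\int|\nabla\log\nu|^2\nu$, which is convex in $\nu$. Applying \eqref{BL} to $G=\log\nu_i$ gives $\p_tS(\nu_i)\le\frac n{2t}e^{2Kt}$. Therefore
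\be\label{fisher}
\p_tE\ge0,\qquad|t\p_tD|+|t\p_tE|\le C.
\ee

Let $N_\rho(A)$ be the open $\rho$-neighborhood of a bounded set $A$. For $m\geq 0$ put
\[
\M_m(A,\rho):=\int_{N_\rho(A)}\Theta(x,\rho)^m\,dx.
\]
If $\{z_j\}$ is a maximal $\rho$-separated subset of $A$, volume comparison gives
\be\label{net}
\M_m(A,\rho)\approx\sum_j|B_\rho(z_j)|\,\Theta(z_j,\rho)^m.
\ee
In particular $\M_1(A,\rho)\approx\rho^n\#\{z_j\}$. It also follows that $\M_m(A,\rho)$ changes by a bounded factor if we multiply $\rho$ by a fixed constant or replace $A$ by $N_\rho(A)$.

\begin{lem}\label{gibbs}
Let $A$ be bounded and nonempty, and let $\mu$ range over the finitely supported probability measures on $A$. Then
\[
\Big|\sup_\mu\big\{mD(\mu,t)+E(\mu,t)\big\}-\log\M_m(A,\sqrt t)\Big|\le C(n,m).
\]
\end{lem}
\begin{proof}
Take $\rho=\sqrt t$, put $\Theta_j=\Theta(z_j,\rho)$, and let $\Sigma$ be the sum in \eqref{net}.

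The function $F=\sum_j\Theta_j^me^{-d(z_j,\cdot)^2/t}$ satisfies $\int F\le C\Sigma$. For $x\in A$, keeping only a term with $d(x,z_j)\le\rho$ gives $P_t\log F(x)\ge mD(x,t)-C$. So \eqref{jensen} yields $mD+E\le\log\Sigma+C$.

Conversely, give $z_j$ the weight $w_j=|B_\rho(z_j)|\Theta_j^m/\Sigma$. By \eqref{gauss} and \eqref{BG},
\[
\nu(y)\le\frac C\Sigma\sum_j\Theta_j^me^{-d(z_j,y)^2/5t}\le\frac C\Sigma\,\Theta(y,\rho)^m.
\]
Thus $E=-\sum w_jP_t\log\nu(z_j)\ge\log\Sigma-mD-C$, by \eqref{BG} and \eqref{DTheta}.
\end{proof}

\subsection{A differential inequality for entropies}
Now let the points move. Given finitely many unit speed curves $\gamma_i$ and fixed weights $w_i$, put $\mu_s=\sum w_i\delta_{\gamma_i(s)}$. We regard $\nu_i$, $\nu$, $D$ and $E$ as functions of $(s,t)$.

\begin{prop}\label{key}
Let $\varphi$ be locally Lipschitz on $M$, with $|\varphi|+|\nabla\varphi|$ of polynomial growth. Let $h,\theta,\kappa\in\R$ and $a=h+\kappa-\theta$. Then at every $(s,t)$,
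\be\label{key eq}
\begin{aligned}
\int\varphi\,(\p_s+h\p_t)\nu&+\theta\Big[\p_s+\Big(h+\kappa-\frac\theta2\Big)\p_t\Big]D+\kappa\Big[\p_s+\Big(h+\frac\kappa2\Big)\p_t\Big]E\\
&\le\frac12+\frac12\int|\nabla\varphi|^2\nu+\frac{n(h+\kappa)^2}{4t}+\frac{e^{2Kt}-1}2\Big(1+\frac{na^2}{2t}\Big).
\end{aligned}
\ee
\end{prop}
\begin{proof}
For any $G$ as in \eqref{BL}, the Cauchy--Schwarz inequality gives
\be\label{CS}
\int G\,(\p_s+a\p_t)\nu_i=\langle\nabla P_tG,\dot\gamma_i\rangle+a\,\p_tP_tG\le\frac12\int|\nabla G|^2\nu_i+\frac{e^{2Kt}}2\Big(1+\frac{na^2}{2t}\Big).
\ee
Freeze $(s,t)$ and take $G=G_i:=\varphi+\theta\log\nu_i-\kappa\log\nu$. Let $\bar S=\sum w_iS(\nu_i)$. For $\p=\p_s$ or $\p_t$,
\[
\sum w_i\int G_i\,\p\nu_i=\int\varphi\,\p\nu-\theta\,\p\bar S+\kappa\,\p E.
\]
Next, expand $|\nabla G_i|^2$ and use $\int\langle\nabla f,\nabla\nu_i\rangle=-\int f\,\p_t\nu_i$. This gives
\[
\sum w_i\int|\nabla G_i|^2\nu_i=\int|\nabla\varphi|^2\nu+2(\kappa-\theta)\int\varphi\,\p_t\nu+\theta^2\p_t\bar S+(\kappa^2-2\theta\kappa)\p_tE.
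\]
Average \eqref{CS} with the weights $w_i$, insert these two identities, and write $\bar S=\frac n2\log(4\pi et)-D$. The logarithm adds $\frac n{2t}\theta(a+\frac\theta2)$ to the right side. Together with $\frac{na^2}{4t}$ this makes $\frac n{4t}(a+\theta)^2=\frac n{4t}(h+\kappa)^2$.
\end{proof}

\subsection{The set of points that are not almost Euclidean}
The last ingredient is a uniform version of the dimension estimates of Cheeger and Colding \cite{CC}. It is proved in Appendix \ref{app}.

\begin{lem}\label{cover}
Let $\delta,\eta>0$ and $0<\rho\le\rho'\le\ell$. For every $x$, the set $B_{\rho'}(x)\cap\{\Theta(\cdot,\rho)>1+\delta\}$ can be covered by at most $C(n,\delta,\eta)(\rho'/\rho)^{n-1+\eta}$ balls of radius $\rho$.
\end{lem}

\section{Analysis along minimizing geodesics}\label{geodesics}
From now on, constants may depend on $M$, $x_0$ and the fixed exponents. They never depend on $R,\ell,\rho,\ep,t$ or on the geodesics considered. For $R\ge4\ell$ put
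\[
\A=\{R\le r\le R+\ell\}.
\]
Let $Z$ be the set of points $z$ with $|r(z)-R|\le2\ell$ such that some minimizing geodesic from $x_0$ to $z$ remains minimizing for a further length $\ell/4$. By volume comparison, $|B_{R+3\ell}|\le C|B_R|$. In the applications, $\ell=R/4$ if $K=0$, and $\ell=1$ if $K=n-1$.

\subsection{Interior points}\label{interior}
Let the $\gamma_i$ be unit speed geodesics with $\gamma_i(0)=x_0$, and put
\[
b(s,t)=\int(r-s)\,\nu,\qquad v(s,t)=\int(r-s)^2\,\nu.
\]
Suppose that they all minimize on $[0,s+\ell']$, where $\ell'\le s$ and $K\ell'^2\le n$. Then
\be\label{bv}
|b|\le C_0t/\ell',\qquad v\le Ct,\qquad v\ge2te^{-2Kt}(1+2\p_sb).
\ee
Indeed, the upper bound for $b$ is \eqref{lap}. The lower bound is \eqref{lap} combined with $r\ge s+\ell'-d(\gamma_i(s+\ell'),\cdot)$. The second estimate follows from $|r-s|\le d(\gamma_i(s),\cdot)$. The third follows from \eqref{RP} with $G=r-s$, because $|\nabla P_tr|^2\ge2\langle\nabla P_tr,\dot\gamma_i\rangle-1$. This third estimate removes the radial direction, and so replaces $n$ by $n-1$ below.

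The error terms will be derivatives of bounded functions. We dispose of them by averaging.

\begin{lem}\label{average}
Let $k\in\R$, $\Lambda\ge1$ and $X=\p_u+k\p_\tau$. Let $\Psi,A_1,A_2$ be $C^1$ functions on the strip $\{0\le u\le T,\ -\Lambda\le\tau-ku\le0\}$. Suppose that $|\p_\tau\Psi|,|A_1|,|A_2|\le C_1$ and, for some $c>0$,
\[
X\Psi\le\Gamma+\p_uA_1+\p_\tau A_2+C_1e^{-cu}.
\]
Then $\Psi(T,kT)\le\Psi(0,0)+(\Gamma+C_2/\Lambda)T+C_2\Lambda$, where $C_2=C_2(C_1,k,c)$.
\end{lem}
\begin{proof}
Write $\p_uA_1+\p_\tau A_2=XA_1+\p_\tau(A_2-kA_1)$. Integrate over the strip and divide by $\Lambda$. On each vertical side, the mean of $\Psi$ differs from its value at the top corner by at most $C_1\Lambda$.
\end{proof}

\begin{prop}\label{poly}
Let $\Ric\ge0$ and $\zeta,\eta,c_0>0$. There is $C$ such that, whenever $s_1\ge1$ and $\gamma$ is a unit speed geodesic from $x_0$ that minimizes on $[0,(1+c_0)s_1]$,
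\[
\Theta\big(\gamma(s_1),s_1^{(1-\zeta)/2}\big)\le Cs_1^{\frac{n-1}{8\zeta}+\eta}.
\]
\end{prop}
\begin{proof}
Use Proposition \ref{key} for the single curve $\gamma$, with
\[
h=\frac ts,\qquad\theta=\frac{2\zeta t}s,\qquad\kappa=0,\qquad\varphi=(r-s)+\frac{(r-s)^2}{4s}.
\]
Put $U=\int\varphi\nu=b+v/4s$. A direct computation gives
\[
-\p_s\varphi-\frac12-\frac12|\nabla\varphi|^2\ge\frac{(r-s)^2}{8s^2}.
\]
Since $\int\varphi(\p_s+h\p_t)\nu=(\p_s+h\p_t)U-\int(\p_s\varphi)\nu$, inequality \eqref{key eq} becomes
\[
\Big(\p_s+\frac ts\p_t\Big)U+\frac v{8s^2}+\frac{2\zeta t}s\Big[\p_s+(1-\zeta)\frac ts\p_t\Big]D\le\frac{nt}{4s^2}.
\]
Set $u=\log s$, $\tau=\log t$ and $X=\p_u+(1-\zeta)\p_\tau$, and multiply by $s^2/t$. The operator $\p_u+\p_\tau$ annihilates $s/t$. By \eqref{bv}, $v/8t\ge\frac14+\frac12\p_sb$, and $\p_sb=\p_u(b/s)+b/s$. Therefore
\[
2\zeta\,XD\le\frac{n-1}4-(\p_u+\p_\tau)\Big(\frac{sU}t\Big)-\p_u\Big(\frac b{2s}\Big)-\frac b{2s}.
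\]
For $1\le s\le s_1$ and $t\le s^{1-\zeta}$, apply \eqref{bv} with $\ell'=\min\{1,c_0\}s$. It shows that $|sU/t|\le C$ and $|b/s|\le Ct/s^2\le Ce^{-u}$. By \eqref{fisher}, $|\p_\tau D|\le C$, and $D(\gamma(1),1)$ is bounded independently of $\gamma$. Lemma \ref{average}, with $\Lambda$ large in terms of $\eta$, now gives
\[
D(\gamma(s_1),s_1^{1-\zeta})\le\Big(\frac{n-1}{8\zeta}+\eta\Big)\log s_1+C.
\]
The result follows from \eqref{DTheta}.
\end{proof}

In the exponential case we have to account for the volume as well as the thickness. We therefore estimate a moment of $\Theta$ instead of its supremum.

\begin{prop}\label{expo}
Let $K=n-1$ and $\ell=1$. Fix $m>2$ and $\kappa_0,\eta>0$, and put $\ep=e^{-(m-2)\kappa_0R/2}$. Then
\[
\M_m(Z,\sqrt\ep)\le Ce^{(\Gamma+\eta)R},\qquad\Gamma:=(n-1)\Big(\frac1{\kappa_0}+\frac{\kappa_0}4\Big).
\]
\end{prop}
\begin{proof}
Fix $s_1\in[R-2,R+2]$ and a finitely supported probability measure on $Z\cap\{r=s_1\}$. Join its atoms to $x_0$ by geodesics $\gamma_i$ that minimize on $[0,s_1+\frac14]$. We work in the region $1\le s\le s_1$, $t\le1$.

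Apply Proposition \ref{key} with $\varphi=r$, $h=0$, $\kappa=\kappa_0t$ and $\theta=m\kappa_0t$, and note that $\int r\,\p_s\nu=1+\p_sb$. Put $\tau=\log t$, $k=-(m-2)\kappa_0/2<0$ and $X=\p_s+k\p_\tau$. After division by $\kappa_0t$ we get
\[
\frac1{\kappa_0}\p_s\Big(\frac bt\Big)+mXD+\Big(\p_s+\frac{\kappa_0}2\p_\tau\Big)E\le\frac{n-1}{\kappa_0}+\frac{n\kappa_0}4+Ct.
\]
In terms of $\Psi=mD+E-\tau/2$, this reads
\be\label{expo1}
X\Psi\le\Gamma-\frac1{\kappa_0}\p_s\Big(\frac bt\Big)-\Big(\frac{\kappa_0}2-k\Big)\Big(\p_\tau E-\frac12\Big)+Ct.
\ee
To bound $\p_\tau E$ from below, observe that
\[
0\le\int\Big|\nabla\log\nu+\frac{\nabla(r-s)^2}{4t}\Big|^2\nu\le\p_tE-\frac{\p_tv}{2t}+\frac v{4t^2}.
\]
Hence $\p_\tau E\ge\p_\tau(v/2t)+v/4t$, and \eqref{bv} gives
\be\label{expo2}
\p_\tau E-\frac12\ge\p_\tau\Big(\frac v{2t}\Big)+\p_s\big(e^{-2Kt}b\big)-Kt.
\ee
The functions $b/t$ and $v/t$ are bounded, by \eqref{bv}. By \eqref{expo1} and \eqref{expo2}, Lemma \ref{average} applies with $u=s-1$, since $t\le e^{ku}$ on the strip. At $s=t=1$ the function $\Psi$ is bounded above uniformly, by Lemma \ref{gibbs}. Also $e^{k(s_1-1)}\approx\ep$. Using \eqref{fisher}, we conclude that
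\[
mD(\mu_{s_1},\ep)+E(\mu_{s_1},\ep)\le\tfrac12\log\ep+(\Gamma+\eta)R+C.
\]
By Lemma \ref{gibbs}, $\M_m(Z\cap\{r=s_1\},\sqrt\ep)\le C\sqrt\ep\,e^{(\Gamma+\eta)R}$.

Finally, let $s_1$ run through the $O(\ep^{-1/2})$ values $R-2+j\sqrt\ep$, $j\geq 0$. Moving a point of $Z$ towards $x_0$ by less than $\sqrt\ep$ brings it to one of these level sets, and keeps it in $Z$. Summing over $j$ finishes the proof.
\end{proof}

\subsection{End points}\label{ends}
A point of $\A$ may be a cut point of $x_0$. The function $\psi$ of \eqref{psi} is our substitute for extendability. Where it is small, the second moment of $\Theta$ is controlled by that on $Z$.

\begin{lem}\label{end1}
Let $0<\ep\le\ell$ and $0<t_*\le\ep\ell$, and put
\[
A(t_*)=\{x:\ R-\ell\le r(x)\le R+2\ell,\ \psi(x,t_*)\le\ep\}.
\]
Then $\M_2(A(t_*),\sqrt{t_*})\le C\M_2(Z,\sqrt{\ep\ell})$.
\end{lem}
\begin{proof}
Take a measure $\sum w_i\delta_{x_i}$ on $A(t_*)$. Let $\gamma_i:[0,\ell]\to M$ be the last segment of length $\ell$ of a minimizing geodesic from $x_0$ to $x_i$. Then $\gamma_i(0)\in Z$, and $\tr=r$ along $\gamma_i$. Put $\tilde b=\sum w_i(P_t\tr-\tr)(\gamma_i(s))$.

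Apply Proposition \ref{key} with $\varphi=\tr$, $h=-\ep$, $\kappa=\ep$ and $\theta=2\ep$, so that $h+\kappa=0$. Since $\p_tE\ge0$, for $t\le2\ep\ell$ we obtain
\[
(\p_s-\ep\p_t)(\tilde b+2\ep D+\ep E)\le CK(t+\ep^2)\le C\ep/\ell.
\]
Integrate along the line $t=t_*+\ep(\ell-s)$. By \eqref{psi}, $\tilde b\le2C_0\ep$ at $s=0$, and $\tilde b\ge-\ep$ at $s=\ell$. Thus
\[
(2D+E)(\mu_\ell,t_*)\le(2D+E)(\mu_0,t_*+\ep\ell)+C.
\]
Now apply Lemma \ref{gibbs} to both sides.
\end{proof}

When $K=0$ we also need to control the points at which $\psi$ is large already at the scale $\rho$. For this we use Davies' device of conjugating the heat semigroup by an exponential \cite{Da}. The conjugated semigroup loses mass at a rate given by $\mm$.

\begin{lem}\label{end2}
Let $K=0$ and $0<\rho\le\ell/100$, and put $\Theta_*=\sup_{z\in Z}\Theta(z,\sqrt{\rho\ell})$. Then
\[
\int_\A\Theta(x,\rho)\,\psi(x,4\rho^2)\,dx\le C\,\frac{\rho^2}\ell\,\Theta_*|B_R|.
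\]
\end{lem}
\begin{proof}
Put $F=e^{-\tr/2\rho-r/R}$ and $\Upsilon_T=e^{\tr/2\rho-T/4\rho^2}P_TF$. For fixed $T$, both $\Upsilon_T$ and its gradient are $O(e^{-r/R})$, while $|B_s|$ and $\mm(B_s)$ grow polynomially. So we may integrate by parts, and $|\nabla\tr|\le1$ gives
\[
\frac d{dT}\int\Upsilon_T\le\frac{C_0}{2\rho\ell}\int\Upsilon_T-\frac1{2\rho}\int\Upsilon_T\,d\mm.
\]
Since $\int\Upsilon_0=\int e^{-r/R}\le C|B_R|$, it follows that $\int_0^{\rho\ell}\int\Upsilon_T\,d\mm\,dT\le C\rho|B_R|$. Hence there is $T\in[\rho\ell/2,\rho\ell]$ with
\be\label{mass}
\int\Upsilon_T\,d\mm\le C|B_R|/\ell.
\ee

We next bound this $\Upsilon_T$ from below. Put $t_1=20\rho^2$ and $\xi=(T-t_1)/\rho$, so that $\ell/4\le\xi\le\ell$. Let $x\in\A$ and $y\in M$. Let $z\in Z$ be the point at distance $\xi$ from $x$ on a minimizing geodesic from $x_0$ to $x$. By \eqref{harnack},
\[
p_T(y,y')\ge(t_1/T)^{n/2}\,p_{t_1}(y,x)\,e^{-d(x,y')^2/4\rho\xi}\qquad\text{for all }y'.
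\]
Apply \eqref{jensen} to the function $p_T(y,\cdot)F$ with the density $\nu=p_T(z,\cdot)$. We have
\[
\int d(x,\cdot)^2\nu\le\xi^2+2nT,\qquad\int\tr\,\nu\le r(x)-\xi+C_0\rho,\qquad\int r\,\nu\le CR.
\]
Therefore
\[
\log P_TF(y)\ge\log\big(\rho^np_{t_1}(x,y)\big)-D(z,T)+\frac\xi{4\rho}-\frac{r(x)}{2\rho}-C.
\]
Here $\xi/4\rho=T/4\rho^2-5$ and $\tr(y)\ge r(x)-d(x,y)$. By \eqref{DTheta} and \eqref{gauss},
\[
\Upsilon_T(y)\ge\frac{\rho^np_{t_1}(x,y)e^{-d(x,y)/2\rho}}{C\Theta_*}\ge\frac{\Theta(x,\rho)\,e^{-d(x,y)^2/40\rho^2}}{C\Theta_*}.
\]
For $t\le4\rho^2$ this yields
\[
\int_\A\Theta(x,\rho)p_t(x,y)\,dx\le C\Theta_*\Upsilon_T(y)\int p_t(y,x)e^{d(x,y)^2/10t}dx\le C\Theta_*\Upsilon_T(y).
\]
Integrate with respect to $d\mm(y)\,dt$ over $M\times(0,4\rho^2)$, and use \eqref{psi} and \eqref{mass}.
\end{proof}

\section{Proof of the Main Theorem}\label{proofs}

\subsection{The estimate on one annulus}\label{annulus}
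Fix $\delta>0$ and write $\mathcal B=\{\Theta(\cdot,\rho)>1+\delta\}$.

\begin{prop}\label{one}
Let $\eta>0$, $0<\ep\le\ell$ and $\rho^2\le\ep\ell$. Then
\be\label{one eq}
\int_{\A\cap\mathcal B}\Theta(x,\rho)\,dx\le C\,\frac{\rho^{1-\eta}\ell^\eta}{\sqrt{\ep\ell}}\,|B_R|^{1/2}\M_2(Z,\sqrt{\ep\ell})^{1/2}+\int_{\A\cap\{\psi(\cdot,4\rho^2)>\ep\}}\Theta(x,\rho)\,dx.
\ee
\end{prop}
\begin{proof}
We first show that $\psi$ is small on average. Let $0\le\chi\le1$ be an $\ell^{-1}$-Lipschitz function that equals $1$ on $B_{R+2\ell}$ and vanishes outside $B_{R+3\ell}$. By \eqref{BL}, $|\nabla P_s\tr|\le C$. Hence, for $t\le\ell^2$,
\be\label{markov}
\int\chi\,\psi(\cdot,t)=\frac{C_0t}\ell\int\chi+\int_0^t\!\!\int\langle\nabla\chi,\nabla P_s\tr\rangle\,ds\le C\,\frac t\ell\,|B_R|.
\ee

Put $\rho_j=2^{-j}\sqrt{\ep\ell}$, and let $J$ be the largest index with $\rho_J\ge\rho$. If $x\in\A$ and $\psi(x,4\rho^2)\le\ep$, then $x\in A(\rho_J^2)$. So there is a smallest $j\in\{0,\dots,J\}$ with $d(x,A(\rho_j^2))<\rho_j$. Let $F_j$ be the set of those $x$ for which this index equals $j$.

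For $j\ge1$, minimality shows that $N_{\rho_j}(F_j)$ does not meet $A(\rho_{j-1}^2)$. Thus $\psi(\cdot,\rho_{j-1}^2)>\ep$ on $N_{\rho_j}(F_j)$, and \eqref{markov} gives
\[
|N_{\rho_j}(F_j)|\le C\,\frac{\rho_j^2}{\ep\ell}\,|B_R|.
\]
For $j=0$ this bound is trivial. On the other hand, $F_j\subset N_{\rho_j}(A(\rho_j^2))$, so Lemma \ref{end1} gives $\M_2(F_j,\rho_j)\le C\M_2(Z,\sqrt{\ep\ell})$. By the Cauchy--Schwarz inequality,
\be\label{first moment}
\M_1(F_j,\rho_j)\le C\,\frac{\rho_j}{\sqrt{\ep\ell}}\,|B_R|^{1/2}\M_2(Z,\sqrt{\ep\ell})^{1/2}.
\ee
By \eqref{net}, $F_j$ is covered by $C\rho_j^{-n}\M_1(F_j,\rho_j)$ balls of radius $\rho_j$. Apply Lemma \ref{cover} to each of them. The integral of $\Theta(\cdot,\rho)$ over any ball of radius $\rho$ is at most $C\rho^n$, so
\[
\int_{F_j\cap\mathcal B}\Theta(x,\rho)\,dx\le C(\rho/\rho_j)^{1-\eta}\M_1(F_j,\rho_j).
\]
Insert \eqref{first moment} and sum over $j$, using $\sum_j\rho_j^\eta\le C\ell^\eta$.
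\end{proof}

\subsection{Proof of Theorem \ref{collapse}}
It is enough to find $c>0$ and $R_0$ such that
\be\label{goal}
\int_{\A\cap\mathcal B}\Theta(x,\rho)\,dx\le C\rho^{2c}|B_R|\qquad\text{for }R\ge R_0,\ \rho\le\varrho(R),
\ee
with $\ell=R/4$ in case (a) and $\ell=1$ in case (b). Indeed, let $\rho\le\varrho(R)$. Then $B_R\setminus B_{R_0}$ is covered by $O(1+|\log\rho|)$ annuli of this kind with inner radii at most $R$. The ball $B_{R_0}$ does not meet $\mathcal B$ once $\rho$ is small. If $\rho$ is bounded below, then $R$ is bounded and \eqref{collapse eq} is trivial.

\paragraph{Case (a).} Put $q=\max\{1,\frac12\sqrt{n-1}\}$, so that $\beta>q-\frac12$. Proposition \ref{poly} with $c_0=1/24$ shows that, for each fixed $\zeta>0$,
\be\label{supZ}
\sup_{z\in Z}\Theta\big(z,\sqrt{R^{-\zeta}\ell}\big)\le CR^{q^2/2\zeta+\eta}.
\ee
Take $\ep=R^{-q}$. For large $R$ we have $\rho^2\le\ep\ell$ and $\rho\le\ell/100$. By \eqref{supZ} with $\zeta=q$,
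\[
\M_2(Z,\sqrt{\ep\ell})\le CR^{q+2\eta}|B_R|.
\]
So the first term on the right of \eqref{one eq} is at most $C\rho^{1-\eta}R^{q-\frac12+2\eta}|B_R|$.

For the second term use Lemma \ref{end2}. By \eqref{BG} and \eqref{supZ} with $\zeta=\beta$, we have $\Theta_*\le CR^{q^2/2\beta+\eta}\le CR^{q+\eta}$, because $2\beta>2q-1\ge q$. The second term is therefore at most
\[
C\,\frac{\rho^2}{\ep\ell}\,\Theta_*|B_R|\le C\rho^2R^{2q-1+\eta}|B_R|.
\]
Since $R\le\rho^{-1/\beta}$ and $\beta>q-\frac12$, both bounds have the form \eqref{goal} when $\eta$ is small.

\paragraph{Case (b).} Put $\kappa_0=2/\sqrt{n-2}$ and
\[
\beta_1(m)=\frac{(m-2)\kappa_0}2,\qquad\beta_2(m)=\frac{(m-2)\kappa_0}4+\frac{n-1}m\Big(\frac1{\kappa_0}+\frac{\kappa_0}4\Big).
\]
Then $\beta_1(n-1)=(n-3)/\sqrt{n-2}$ and $\beta_2(n-1)=\sqrt{n-2}$. So we can fix $m>n-1\ge2$ such that $\beta_1,\beta_2<\beta$.

Take $\ep=e^{-\beta_1R}$. For large $R$ we have $\rho^2\le\ep$ and $\psi(\cdot,4\rho^2)\le C\rho\le\ep$, so the second term in \eqref{one eq} vanishes. By H\"older's inequality,
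\[
\M_2(Z,\sqrt\ep)^{1/2}\le C|B_R|^{\frac12-\frac1m}\M_m(Z,\sqrt\ep)^{1/m}.
\]
By Proposition \ref{expo} and $|B_R|\ge|B_1|$, the first term in \eqref{one eq} is at most $C\rho^{1-\eta}e^{(\beta_2+\eta)R}|B_R|$. Since $e^R\le\rho^{-1/\beta}$, this gives \eqref{goal} when $\eta$ is small. \qed

\subsection{Proof of Theorem \ref{criterion}}
Put $Q_t(x)=(4\pi t)^{n/2}p_t(x,x)$. By \eqref{gauss}, $Q_t(x)\approx\Theta(x,\sqrt t)$ for small $t$. We need a more precise comparison near the value $1$.

\begin{lem}\label{QTheta}
We have $\inf_xQ_t(x)\ge1-o(1)$ as $t\to0$. Moreover, for every $\eta>0$ there are $L\ge1$ and $\delta,t_0>0$ such that, for all $x$ and $t\le t_0$:
\begin{enumerate}[(i)]
\item if $\Theta(x,L\sqrt t)\le1+\delta$, then $Q_t(x)\le1+\eta$;
\item if $Q_t(x)\le1+\delta$, then $\Theta(x,\sqrt t)\le1+\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
Use \eqref{harnack} with $y=x$, $t_1=t$ and $t_2=kt$, and integrate in $y'$:
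\[
p_t(x,x)\int e^{-a\,d(x,y')^2/4(k-1)t}dy'\le k^{na/2}e^{C(a,k)t}.
\]
Under the hypothesis of (i), volume comparison bounds the integral below by $(1-o(1))(4\pi(k-1)t/a)^{n/2}$ as $L\to\infty$ and $\delta,t\to0$. Choosing first $k$ large and then $a$ close to $1$ proves (i).

Next let $f=e^{-d(x,\cdot)^2/2t}$. By the Cheeger--Yau comparison \cite{CY}, $P_{t/2}f(x)$ is at least the corresponding value in the model space, which is $2^{-n/2}+o(1)$. Since $(P_{t/2}f(x))^2\le p_t(x,x)\int f^2$, we get
\[
Q_t(x)\ge(1-o(1))\,(\pi t)^{n/2}\Big/\int e^{-d(x,y)^2/t}dy.
\]
By volume comparison, the last integral is at most $(1+o(1))(\pi t)^{n/2}$. If $\Theta(x,\sqrt t)>1+\eta$ and $t$ is small, it is at most $(1-c(n,\eta))(\pi t)^{n/2}$. This proves the first assertion and (ii).
\end{proof}

\paragraph{Reduction to the heat trace.} Under the doubling condition, \eqref{weyl} is equivalent to
\be\label{trace}
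(4\pi t)^{n/2}\,\Tr e^{-tH}\sim\int e^{-tV}dx,\qquad t\to0.
\ee
This is essentially the Tauberian theorem of \cite{DY}, and we include a short proof. Note that $(4\pi t)^{-n/2}\int e^{-tV}=\int e^{-t\la}d\Phi(\la)$, so \eqref{weyl} implies \eqref{trace} by integration.

Conversely, let $t_j\to0$. Doubling gives $\Phi(\la)\approx\la^{n/2}\sigma(\la)$. The functions $s\mapsto\Phi(s/t_j)/\Phi(1/t_j)$ are therefore bounded by a fixed polynomial, and they are locally uniformly Lipschitz because $n\ge2$. Along a subsequence they converge, together with their Laplace transforms, to a continuous function $\Phi_\infty$ with $\Phi_\infty(1)=1$. By \eqref{trace} and the continuity theorem for Laplace transforms \cite[XIII.1]{Fe}, $\N(s/t_j)/\Phi(1/t_j)\to\Phi_\infty(s)$. Taking $s=1$ gives \eqref{weyl}.

\paragraph{Bounds for the heat trace.} Doubling implies
\be\label{tail}
\int e^{-tV}\approx\sigma(1/t),\qquad\lim_{\Lambda\to\infty}\limsup_{t\to0}\frac1{\sigma(1/t)}\int_{M\setminus\Omega_{\Lambda/t}}e^{-tV}=0.
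\ee
We claim that, for every fixed $\Lambda\geq 1$,
\be\label{sandwich}
(1-o(1))\int_{\Omega_{\Lambda/t}}Q_te^{-tV}\le(4\pi t)^{n/2}\,\Tr e^{-tH}\le\int_MQ_te^{-tV}.
\ee
The upper bound is the Golden--Thompson inequality.

For the lower bound, let $B=B_{L\sqrt t}(x)$ with $L\ge1$, and let $p^B_t$ be its Dirichlet heat kernel. The kernel of $e^{-tH}$ at $(x,x)$ is at least $e^{-t\sup_BV}p_t^B(x,x)$. By the maximum principle and \eqref{gauss},
\[
p_t(x,x)-p^B_t(x,x)\le\sup_{s\le t,\ y\in\p B}p_s(x,y)\le Ce^{-L^2/10}p_t(x,x).
\]
By \eqref{slow}, the gradient of $V^{-1/2}$ tends to zero at infinity. Hence $t(\sup_BV-V(x))\to0$ uniformly for $x\in\Omega_{\Lambda/t}$. Letting $t\to0$ and then $L\to\infty$ proves the claim.

\paragraph{Conclusion.} Since $\Theta\ge1-o(1)$ at small scales, \eqref{crit} is equivalent to the statement that
\[
\int_{\Omega_{\Lambda/t}}|\Theta(x,L\sqrt t)-1|\,dx=o(\sigma(1/t))\qquad\text{for all }L,\Lambda\ge1.
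\]
On the set where $\Theta(\cdot,L\sqrt t)>1+\delta$ we have $Q_t\le C_\delta|\Theta(\cdot,L\sqrt t)-1|$. On the set where $Q_t>1+\delta$ we have $\Theta(\cdot,\sqrt t)\le C_\delta|Q_t-1|$. So Lemma \ref{QTheta} shows that \eqref{crit} is equivalent to
\be\label{critQ}
\int_{\Omega_{\Lambda/t}}|Q_t-1|=o(\sigma(1/t))\qquad\text{for all }\Lambda\ge1.
\ee
(To recover \eqref{crit} from \eqref{critQ}, take $t=L^2/\la$ and $\Lambda=L^2$.)

Assume \eqref{crit}. By \eqref{BG}, by \eqref{crit} with $L=1$, and by doubling,
\[
\int_{\Omega_{2^k/t}}Q_t\le C2^{kn/2}\int_{\Omega_{2^k/t}}\Theta\big(x,\sqrt{2^{-k}t}\big)dx\le C^{k+1}\sigma(1/t)
\]
for all $k\ge0$ and small $t$. Hence the second statement in \eqref{tail} also holds with $Q_te^{-tV}$ in place of $e^{-tV}$. Now \eqref{critQ} and \eqref{sandwich} give \eqref{trace}.

Conversely, assume \eqref{trace}, and let $\Lambda'\ge\Lambda$. By \eqref{sandwich},
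\[
\int_{\Omega_{\Lambda'/t}}(Q_t-1)e^{-tV}\le\int_{M\setminus\Omega_{\Lambda'/t}}e^{-tV}+o(\sigma(1/t)).
\]
Since $Q_t-1\ge-o(1)$, the same bound holds for $e^{-\Lambda}\int_{\Omega_{\Lambda/t}}|Q_t-1|$. Letting $\Lambda'\to\infty$ and using \eqref{tail} gives \eqref{critQ}. \qed

\subsection{Proof of Theorem \ref{main}}
For large $\la$ define $R_\la$ by $W(R_\la)=\la$. The monotonicity assumption on $W$ gives
\[
B_{R'}\subset\Omega_\la\subset\Omega_{2\la}\subset B_R,
\]
where $(R',R)=(R_\la/C,CR_\la)$ in case (a), and $(R',R)=(R_\la-C,R_\la+C)$ in case (b). By volume comparison, $|B_R|\le C|B_{R'}|$. So $\sigma$ is doubling and $|B_R|\le C\sigma(\la)$.

Moreover, $\la\ge cR^\alpha$ in case (a), and $\la\ge ce^{\alpha R}$ in case (b). Choose $\beta<\alpha/2$ as in Theorem \ref{collapse}. For fixed $L$ and large $\la$ we have $\rho:=L\la^{-1/2}\le\varrho(R)$, and hence
\[
1-o(1)\le\frac1{\sigma(\la)}\int_{\Omega_\la}\Theta(x,\rho)\,dx\le1+\delta+C_\delta\rho^c.
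\]
Since $\delta$ is arbitrary, \eqref{crit} holds, and Theorem \ref{criterion} applies. \qed

\section{Sharpness of the thresholds}\label{examples}
The potentials in Theorem \ref{sharp} satisfy \eqref{slow}, and they satisfy the doubling condition by volume comparison. So it suffices to show that \eqref{crit} fails.

\subsection{The example on $\R^{n-1}\times S^1$}\label{wei}
We use the doubly warped products of Nabonnand \cite{Na} and Wei \cite{We}, which also underlie \cite{PW,DHPW}. Let $\beta\ge\frac12$, and let $j,m$ be positive integers with $j=4m\beta(\beta+1)$. On $\R^{j+1}\times T^m$ consider the smooth complete metric
\[
g=ds^2+f_1^2g_{S^j}+f_2^2g_{T^m},\qquad f_1=s(1+s^2)^{-1/4},\quad f_2=(1+s^2)^{-\beta/2}.
\]
The Ricci tensor is diagonal. Its eigenvalues in the radial, torus and sphere directions are
\begin{align*}
-j\frac{f_1''}{f_1}-m\frac{f_2''}{f_2}&=\frac{\frac32j+m\beta}{(1+s^2)^2},\\
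-\frac{f_2''}{f_2}-(m-1)\frac{f_2'^2}{f_2^2}-j\frac{f_1'f_2'}{f_1f_2}&=\beta\,\frac{1+j+(\frac j2-1-m\beta)s^2}{(1+s^2)^2},\\
-\frac{f_1''}{f_1}+(j-1)\frac{1-f_1'^2}{f_1^2}-m\frac{f_1'f_2'}{f_1f_2}&.
\end{align*}
The second is positive because $\frac j2-m\beta=m\beta(2\beta+1)\ge1$. The third is nonnegative because $f_1''\le0$, $0<f_1'\le1$ and $f_2'\le0$. So $\Ric\ge0$.

Choose $x_0$ in $\{s=0\}$. Then $r=s+O(1)$. Projecting to $\R^{j+1}$ shows that
\be\label{thin}
|B_\rho(x)|\le C\rho^{j+1}s(x)^{-m\beta}\qquad\text{for }\rho\le1,\ s(x)\ge2.
\ee

For $n\ge5$ take $m=1$, $j=n-2$ and $\beta=\frac12(\sqrt{n-1}-1)=\alpha_n/2$. Then $\Theta(x,\rho)\ge c\rho\,s(x)^\beta$. For $V=1+r^\alpha$ we have $\Omega_\la=B_R$ with $R\approx\la^{1/\alpha}$. The volume of $\{s\le R\}$ is comparable to $R^{j/2-\beta+1}$, so the shell $\{R/4\le s\le R/2\}$ carries a fixed fraction of $\sigma(\la)$. If $\alpha\le2\beta$, then for large $\la$
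\[
\frac1{\sigma(\la)}\int_{\Omega_\la}\Theta(x,L\la^{-1/2})\,dx\ge cL\la^{-1/2}R^\beta\ge c'L,
\]
where $c'$ does not depend on $L$. Thus \eqref{crit} fails for large $L$. This proves Theorem \ref{sharp}(a).

\subsection{The example on $\R\times T^{n-1}$}
Let $n\ge3$ and $\beta=\sqrt{n-2}$. On $\R\times S^1\times T^{n-2}$ consider
\[
g=ds^2+e^{-2\beta s}g_{S^1}+e^{2\beta s/(n-2)}g_{T^{n-2}}.
\]
The radial Ricci curvature is $-\beta^2-\beta^2/(n-2)=-(n-1)$. The other Ricci curvatures vanish, because all cross sections are flat and have the same volume.

Choose $x_0$ in $\{s=0\}$. Then $r=|s|+O(1)$ and $|B_R|\approx R$. As before, $\Theta(x,\rho)\ge c\rho\,e^{\beta s(x)}$ for $\rho\le1$. For $V=e^{\alpha r}$ we have $\Omega_\la=B_R$ with $R=\alpha^{-1}\log\la$. Integrating over a slab $\{R-C-1\le s\le R-C\}\subset B_R$ gives
\[
\frac1{\sigma(\la)}\int_{\Omega_\la}\Theta(x,\la^{-1/2})\,dx\ge cR^{-1}e^{(\beta-\alpha/2)R}.
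\]
This tends to infinity if $\alpha<2\beta$, which proves Theorem \ref{sharp}(b).

\section{Unit balls along a ray}\label{rays}
When $\Ric\ge0$, volume comparison allows the volume of unit balls to decay like $r^{-(n-1)}$. Proposition \ref{poly} with $\zeta=1$ shows that along a ray the exponent is eight times smaller.

\begin{cor}
Let $\Ric\ge0$, let $\gamma$ be a unit speed ray, and let $\eta>0$. Then there is $c>0$ such that
\[
|B_1(\gamma(s))|\ge c\,s^{-\frac{n-1}8-\eta}\qquad\text{for all }s\ge1.
\]
The exponent $\frac{n-1}8$ is optimal whenever $n\equiv1\pmod4$.
\end{cor}
\begin{proof}
Only the optimality remains to be shown. In \S\ref{wei} take $\beta=\frac12$ and $j=3m$, so that $n=4m+1$. The radial lines are rays, and \eqref{thin} gives $|B_1(\gamma(s))|\le Cs^{-m/2}=Cs^{-(n-1)/8}$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{cover}}\label{app}
We use the following results of \cite[\S\S3--6]{CC}. Let $(Y,y)$ be a pointed Gromov--Hausdorff limit of complete $n$-manifolds $(M_i,x_i)$ with a uniform lower Ricci bound. If $|B_1(x_i)|\to0$, then $Y$ has Hausdorff dimension at most $n-1$. If $|B_1(x_i)|$ is bounded below, then the Riemannian volumes converge to $\mathcal H^n$, and the set of points having a tangent cone other than $\R^n$ has Hausdorff dimension at most $n-2$.

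\paragraph{One step.} We claim that there is $\theta=\theta(n,\delta,\eta)\in(0,\frac12)$ with the following property. If $\Ric\ge-\theta$ and $\rho\le\theta$, then $B_1(x)\cap\{\Theta(\cdot,\rho)>1+\delta\}$ is covered by finitely many balls with radii $r_k\in[\theta,\frac12]$ such that $\sum r_k^{n-1+\eta}\le1$.

Otherwise there are counterexamples $(M_i,x_i,\rho_i)$ with $\theta_i\to0$. Pass to a subsequence along which the manifolds converge to $Y$ and the sets in question converge to a compact set $Y_0\subset Y$. In the collapsed case, $\dim Y_0\le n-1$. In the noncollapsed case, volume comparison and volume convergence give
\[
\mathcal H^n(B_s(y))\le\frac{\omega_ns^n}{1+\delta}\qquad\text{for all }y\in Y_0,\ s>0.
\]
By volume convergence again, no tangent cone at such a point is $\R^n$, so $\dim Y_0\le n-2$. In both cases $\mathcal H^{n-1+\eta}(Y_0)=0$. Hence $Y_0$ is covered by finitely many open balls with $r_k\le\frac12$ and $\sum r_k^{n-1+\eta}\le1$. For large $i$ this cover lifts to $M_i$, with all radii at least $\theta_i$. This is a contradiction.

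\paragraph{Iteration.} Cover $B_{\rho'}(x)$ by $C(n,\theta)$ balls of radius $s_0=\rho'\sqrt{\theta/n}$, and note that $Ks_0^2\le\theta$. If $s_0<\rho/\theta$, the lemma follows from volume comparison. Otherwise apply the claim, after rescaling, to every ball of radius at least $\rho/\theta$, and repeat. Each step at least halves the radius and does not increase $\sum r_k^{n-1+\eta}$. The process therefore ends with a cover by balls with radii in $[\rho,\rho/\theta)$ and $\sum r_k^{n-1+\eta}\le C\rho'^{\,n-1+\eta}$. There are at most $C(\rho'/\rho)^{n-1+\eta}$ of these balls, and each is covered by $C(n,\theta)$ balls of radius $\rho$. \qed

\end{document}
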